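\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\fg{\mathfrak g}
\newcommand\fn{\mathfrak n}
\newcommand\ft{\mathfrak t}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cG{\mathcal G}
\newcommand\cL{\mathcal L}
\newcommand\cX{\mathcal X}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{re}[theo]{Remark}

\begin{document}
\title{Compact manifolds with parallel Weyl tensor\\ and dense null leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
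\noindent
Derdzinski and Terek proved that a compact rank-one ECS manifold is, up to a double cover, a circle's worth of compact leaves of its canonical null foliation, provided that it is not locally homogeneous. It was left open whether this proviso can be dropped. We show that it cannot. In each of the dimensions $20,36,52,\dots$ we construct a compact locally homogeneous rank-one ECS manifold all of whose leaves are dense. Ricci-recurrent examples of rank two exist in the dimensions $116,132,148,\dots$\,. The examples come from units of a totally real cubic field. For quotients of plane waves by virtually polycyclic groups of affine isometries, we prove that no other dimensions are possible.
\end{abstract}

\section{Introduction}

A pseudo-Riemannian manifold of dimension $n\ge4$ is called an ECS manifold if its Weyl tensor is parallel but it is neither conformally flat nor locally symmetric. It carries a distinguished null parallel distribution $\cD$, whose rank is one or two and is called the rank of the manifold. In rank one, $\cD^\perp$ defines a foliation by null hypersurfaces. The basic structure theorem for compact ECS manifolds is due to Derdzinski and Terek \cite{DT1}: Let $M$ be a compact rank-one ECS manifold with transversally orientable $\cD^\perp$. If $M$ is not locally homogeneous, then $M$ is a bundle over the circle whose fibres are the leaves of $\cD^\perp$. For locally homogeneous $M$ they obtain the same conclusion under the extra hypothesis that some leaf is compact. Whether this hypothesis is needed is posed as an open question in \cite[Section 1, item (v)]{T}. The theorem was recently extended to Ricci-recurrent ECS manifolds of rank two whose Ricci tensor has its image in a parallel null line field $\cL$, with $\cL^\perp$ in place of $\cD^\perp$ \cite[Theorem A]{DT6}. There, too, the locally homogeneous case is excluded.

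The examples in the literature support a positive answer. Compact rank-one ECS manifolds were found by Derdzinski and Roter \cite{DR2} and, in all dimensions $n\ge5$, by Derdzinski and Terek \cite{DT2}. Locally homogeneous ones of rank two are constructed in \cite{DT3}. All of them are bundles over the circle with the leaves as fibres. Moreover, a compact rank-one ECS manifold whose Weyl tensor is generic is never locally homogeneous \cite[Theorem E]{DT4}.

Here we show that the answer is nevertheless negative, for both ranks. Our smallest example is a compact quotient of $\RR_{>0}\times\RR^{19}$ with the metric
\begin{equation}\label{E20}
2\,dt\,ds+2t^{-1}\sum_{i=1}^7dx_i\,dy_i+2t^3(dx_8\,dy_8+dx_9\,dy_9)+2t^5\,dy_8\,dy_9 .
\end{equation}
It is locally homogeneous of rank one, and every leaf of $\cD^\perp=\ker dt$ is dense in it. The general statement is Theorem~\ref{T1}.

We also explain why such examples are rare. Consider the ECS plane waves with Ricci tensor $(2-n)\,c\,t^{-2}dt^2$, $c>-1/4$, in the Rosen coordinates of Subsection~\ref{Smod}, and their compact quotients by virtually polycyclic groups that act affinely in these coordinates. Such a quotient has compact leaves unless $c=3/4$, $n\equiv4\pmod{16}$, and $n\ge20$ in rank one or $n\ge116$ in rank two, see Theorem~\ref{T2}. These are exactly the values realised by our examples.

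The method is the one by which Kath \cite{K}, building on \cite{KO}, decides which solvable Lie groups with a bi-invariant metric of index 2 have a lattice. A lattice forces certain characteristic polynomials to be integral. Thus the eigenvalues prescribed by the geometry must be units that are permuted by the Galois group, and conversely such units produce a lattice. In \cite{K} one real eigenvalue and its conjugates are considered, which leads to Salem numbers. We apply the same principle to a whole group of dilation factors, and are led to cubic fields. The idea of combining a dilation with a lattice in an abelian group of translations is taken from \cite{DT3}, where the dilation factors are the powers of one quadratic unit. The construction of lattices in solvable groups from the unit group of a totally real field is classical. What is new is a system of weights that makes a unit group of rank two compatible with an ECS metric, and the obstruction in Lemma~\ref{Lar}.

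\section{Plane waves with parallel Weyl tensor}

\subsection{Basic facts}

Let $W$ be the Weyl tensor of an ECS manifold $(M,g)$. The distribution $\cD$, introduced by Olszak, consists of the vectors $u$ such that $g(u,\cdot)\wedge W(v,v',\cdot,\cdot)=0$ for all $v,v'$. The manifold is \emph{Ricci-recurrent} if ${\rm Ric}$ and $\nabla_v{\rm Ric}$ are linearly dependent for every tangent vector $v$. We need the following result of Roter \cite{Ro}, see also \cite[Theorem 4.1]{DR1}. For the statement on the rank see \cite{DT5} or \cite[Section 3]{DT6}.

\begin{pr}\label{Pro}
Let $(V,\la\cdot,\cdot\ra)$ be a pseudo-Euclidean space of dimension $n-2\ge2$. Let $A\ne0$ be a traceless self-adjoint endomorphism of $V$, and let $f$ be a non-constant smooth function on an open interval $I$. Then
\begin{equation}\label{Ebr}
\big(f(t)\la v,v\ra+\la Av,v\ra\big)\,dt^2+dt\,dr+\la dv,dv\ra
\end{equation}
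is a Ricci-recurrent ECS metric on $I\times\RR\times V$ with Ricci tensor $(2-n)f\,dt^2$. If $\rk A\ge2$, then its rank is one and $\cD=\RR\,\partial_r$. If $\rk A=1$, then its rank is two.
\end{pr}

For both ranks we put $\cL:=\RR\,\partial_r$. This is a parallel null line field, and $\cL^\perp=\ker dt$. In all our models $f$ has no zeros, so $\cL$ is the image of the Ricci endomorphism and descends to every isometric quotient. By a \emph{leaf} we always mean a leaf of $\cL^\perp$. In rank one, $\cL^\perp=\cD^\perp$.

\subsection{The models}\label{Smod}

Fix the following data:
\begin{itemize}
\item[(i)] a real number $k>0$, $k\ne1$;
\item[(ii)] an orthogonal sum $V=V_+\oplus V_-$ of pseudo-Euclidean spaces, $\dim V=n-2$, where one summand may be zero;
\item[(iii)] a nilpotent self-adjoint endomorphism $A\ne0$ of $V$ that preserves $V_+$ and $V_-$. If $k$ is an even integer, we require $A^{k/2}|_{V_+}=0$.
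\end{itemize}
Put $e_\pm:=(1\mp k)/2$ and $c:=(k^2-1)/4=e_\pm(e_\pm-1)$. For $t>0$ define an endomorphism $U(t)$ of $V$ by
$$U(t)|_{V_\pm}:=t^{e_\pm}\sum_j c^\pm_j\,t^{2j}A^j,\qquad c_0^\pm=1,\quad 2j(2j\mp k)\,c^\pm_j=c^\pm_{j-1}.$$
The sum runs over those $j\ge0$ for which $A^j|_{V_\pm}\ne0$. By (iii), these coefficients are well defined. The maps $U(t)$ are invertible and self-adjoint, and they commute with each other. The recursion says that $\ddot U=(c\,t^{-2}+A)U$. We call
$$X:=\RR_{>0}\times\RR\times V,\qquad g:=2\,dt\,ds+\la U(t)dx,U(t)dx\ra$$
a \emph{model} with parameter $k$.

\begin{lm}\label{Lmod}
The model $X$ is isometric to \eqref{Ebr} with $f(t)=c\,t^{-2}$ and $I=\RR_{>0}$. Its leaves are the hypersurfaces $t={\rm const}$.
\end{lm}

\begin{proof}
This is the usual passage from Rosen to Brinkmann coordinates. The map $B:=\dot UU^{-1}$ is self-adjoint and satisfies $\dot B+B^2=c\,t^{-2}+A$. Put $v:=Ux$ and $r:=2s-\la Bv,v\ra$. Then $U\,dx=dv-Bv\,dt$, hence
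$$\la U\,dx,U\,dx\ra=\la dv,dv\ra-dt\,d\la Bv,v\ra+\la(\dot B+B^2)v,v\ra\,dt^2 .$$
Adding $2\,dt\,ds$ gives \eqref{Ebr}.
\end{proof}

Since $c\ne0$ and $A$ is traceless, every model is an ECS manifold. Conversely, every metric \eqref{Ebr} with $f=c\,t^{-2}$, $c>-1/4$, $c\ne0$, and nilpotent $A$ arises in this way, for instance with $V_+=0$.

\subsection{Affine isometries}

Let $q>0$, and let $C\in{\rm O}(V_+)\times{\rm O}(V_-)$ satisfy $CAC^{-1}=q^2A$. Then $U(qt)\,q^{-e_\pm}C=C\,U(t)$ on $V_\pm$. Hence, for $s_0\in\RR$ and $v_\pm\in V_\pm$, the map
\begin{equation}\label{Eaff}
(t,s,x_+,x_-)\longmapsto\big(qt,\ q^{-1}s+s_0,\ q^{-e_+}Cx_++v_+,\ q^{-e_-}Cx_-+v_-\big)
\end{equation}
is an isometry of $X$. These maps form a group $\cA(X)$, the group of \emph{affine isometries}. We regard $q$ as a homomorphism $\cA(X)\to\RR_{>0}$. In the coordinates $(\log t,s,x)$ the group $\cA(X)$ acts on $\RR^n$ by affine maps. The linear part of \eqref{Eaff} is $1\oplus\ell$, where
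\begin{equation}\label{Elin}
\ell=q^{-1}\ \oplus\ q^{(k-1)/2}C|_{V_+}\ \oplus\ q^{(-k-1)/2}C|_{V_-}.
\end{equation}
We call a subgroup $\Gamma\subset\cA(X)$ \emph{crystallographic} if it acts freely, properly discontinuously and cocompactly on $X$. In this case $M=\Gamma\backslash X$ is a compact ECS manifold. The form $dt/t$ descends to $M$ and orients $\cL^\perp$ transversally.

\begin{lm}\label{Lleaf}
Let $\Gamma\subset\cA(X)$ be crystallographic. If $q(\Gamma)$ is cyclic, then $M$ is a bundle over the circle whose fibres are the leaves. Otherwise every leaf is dense in $M$.
\end{lm}

\begin{proof}
The group $q(\Gamma)$ is non-trivial, since otherwise $t$ would be an unbounded function on $M$. The preimage in $X$ of a leaf of $M$ is a set of the form $\{t\in t_0\,q(\Gamma)\}$. If $q(\Gamma)$ is cyclic, then $t$ induces a proper submersion $M\to\RR_{>0}/q(\Gamma)\cong S^1$, and its fibres are the leaves. A non-cyclic subgroup of $\RR_{>0}$ is dense, which gives the second assertion.
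\end{proof}

\subsection{Simply transitive groups}\label{Sgrp}

Let $\ft:=\{h\in\RR^3\mid h_1+h_2+h_3=0\}$, and let $\lambda_1,\lambda_2,\lambda_3\in\ft^*$ be the coordinate functions. Thus $\lambda_1+\lambda_2+\lambda_3=0$. Put $\Lambda:=\ZZ\lambda_1+\ZZ\lambda_2$, and let $\rho$ be the automorphism of $\ft^*$ given by $\lambda_1\mapsto\lambda_2\mapsto\lambda_3\mapsto\lambda_1$.

By a \emph{weight system} we mean a finite multiset $Y=\{-\lambda_1\}\sqcup Y_+\sqcup Y_-$ in $\frac12\Lambda$ together with the following data:
\begin{itemize}
\item[(W1)] a partition of $Y_+$ into pairs $(w,w')$ with $w+w'=\lambda_1$, and a partition of $Y_-$ into pairs $(w,w')$ with $w+w'=-3\lambda_1$;
\item[(W2)] members $\alpha,\beta$ of $Y_-$, possibly the same member, with $\alpha+\beta=-5\lambda_1$;
\item[(W3)] a member $o$ of $Y$ that is equal to $0$.
\end{itemize}
Repeated elements count as different members. Put $n:=|Y|+1$. We introduce one coordinate $x_w$ for each member $w$ of $Y$, and write $s$ for the coordinate of the distinguished member $-\lambda_1$. On $\RR_{>0}\times\RR^{n-1}$ we consider the metric
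\begin{equation}\label{Eg}
g_Y:=2\,dt\,ds+2t^{-1}\sum_{Y_+}dx_w\,dx_{w'}+2t^3\sum_{Y_-}dx_w\,dx_{w'}+2t^5\,dx_\alpha\,dx_\beta ,
\end{equation}
where the sums run over the pairs. We let $h\in\ft$ act by
\begin{equation}\label{Eact}
t\mapsto e^{\lambda_1(h)}t,\qquad x_o\mapsto x_o+\lambda_2(h),\qquad x_w\mapsto e^{w(h)}x_w\quad(w\ne o).
\end{equation}
This action normalises the group $\RR^{n-2}$ of translations in the coordinates $x_w$, $w\ne o$, which include $s$. We obtain an action of the solvable Lie group $G_Y:=\RR^{n-2}\rtimes\ft$.

\begin{lm}\label{Lgrp}
The metric $g_Y$ is that of a model $X$ with $k=2$. It has neutral signature. Its rank is one if $\alpha$ and $\beta$ are different members, and two otherwise. The group $G_Y$ is contained in $\cA(X)$ and acts simply transitively on $X$.
\end{lm}

\begin{proof}
Let $V_\pm$ be the space with the coordinates $x_w$, $w\in Y_\pm$. Define $\la x,x\ra:=2\sum x_wx_{w'}$, summing over all pairs, and define $A$ by $\la Ax,x\ra=8x_\alpha x_\beta$. Then $A|_{V_+}=0$. The image of $A$ is spanned by the coordinate vectors of the partners $\alpha',\beta'$ of $\alpha,\beta$. Since $\alpha+\beta\ne-3\lambda_1$, neither $\alpha'$ nor $\beta'$ is one of the members $\alpha,\beta$. Hence $A^2=0$. For $k=2$ we get $U=t^{-1/2}$ on $V_+$ and $U=t^{3/2}(1+t^2A/8)$ on $V_-$, so $g=g_Y$. We have $\rk A=2$ if $\alpha$ and $\beta$ are different members and $\rk A=1$ otherwise. The claim on the rank follows from Proposition~\ref{Pro}.

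The map \eqref{Eact} has the form \eqref{Eaff} with $q=e^{\lambda_1(h)}$ and a diagonal map $C$. The entries of $C$ are $e^{(w-\lambda_1/2)(h)}$ for $w\in Y_+$ and $e^{(w+3\lambda_1/2)(h)}$ for $w\in Y_-$. By (W1), $C$ is orthogonal. By (W2), $\la ACx,Cx\ra=q^{-2}\la Ax,x\ra$, that is, $CAC^{-1}=q^2A$. Finally, $\ft$ acts simply transitively on the pairs $(t,x_o)$, and $\RR^{n-2}$ acts simply transitively on the remaining coordinates.
\end{proof}

\section{Compact quotients}

\subsection{Existence of lattices}

\begin{theo}\label{T1}
Let $n\equiv4\pmod{16}$.
\begin{enumerate}
\item If $n\ge20$, then there is a compact locally homogeneous ECS manifold of dimension $n$ and rank one in which every leaf of $\cD^\perp$ is dense.
\item If $n\ge116$, then there is a compact locally homogeneous Ricci-recurrent ECS manifold of dimension $n$ and rank two in which every leaf of $\cL^\perp$ is dense.
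\end{enumerate}
In both cases the manifold has neutral signature, and it is the quotient of a model with $k=2$ by a polycyclic crystallographic group of affine isometries.
\end{theo}

The arithmetic part of the proof is the next lemma.

\begin{lm}\label{Llat}
Let $Y$ be a weight system whose underlying multiset satisfies $\rho Y=Y$. Then $G_Y$ has a lattice $\Gamma\cong\ZZ^{n-2}\rtimes\ZZ^2$ with $q(\Gamma)\cong\ZZ^2$.
\end{lm}

\begin{proof}
Let $K=\QQ(\cos\frac{2\pi}7)\subset\RR$. This is a totally real cyclic cubic field. Let $\sigma$ generate its Galois group, and let $\mathcal U$ be the group of totally positive units of $\mathcal O_K$. By Dirichlet's unit theorem, $\mathcal U\cong\ZZ^2$ and
$$h:\mathcal U\longrightarrow\ft,\qquad h(u):=2\,(\log u,\ \log\sigma u,\ \log\sigma^2u)$$
is an isomorphism onto a lattice in $\ft$. For $w=\frac12\sum_jn_j\lambda_j$ with $n_j\in\ZZ$, the number
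$$u^w:=e^{w(h(u))}=u^{n_1}(\sigma u)^{n_2}(\sigma^2u)^{n_3}$$
is a unit of $\mathcal O_K$, and $\sigma(u^w)=u^{\rho w}$.

After removing $o$, the multiset $Y$ is still $\rho$-invariant. So it is a disjoint union of zeros and of triples $(w,\rho w,\rho^2w)$. We decompose $\RR^{n-2}$ accordingly into lines and three-dimensional spaces. On each line, $h(u)$ acts trivially and preserves $\ZZ$. On the space belonging to a triple it acts by ${\rm diag}(u^w,\sigma u^w,\sigma^2u^w)$, and it preserves the lattice $\{(\xi,\sigma\xi,\sigma^2\xi)\mid\xi\in\mathcal O_K\}$. Let $\Sigma\subset\RR^{n-2}$ be the direct sum of all these lattices. Then $\Gamma:=\Sigma\rtimes h(\mathcal U)$ is a discrete cocompact subgroup of $G_Y$, and $q(\Gamma)=\{u^2\mid u\in\mathcal U\}\cong\ZZ^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Suppose that $Y$ is a $\rho$-invariant weight system, and let $\Gamma$ be as in Lemma~\ref{Llat}. By Lemma~\ref{Lgrp}, $\Gamma$ is crystallographic and $\Gamma\backslash X$ is a locally homogeneous ECS manifold of dimension $|Y|+1$. By Lemma~\ref{Lleaf}, its leaves are dense. So it remains to find such weight systems.

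We use two $\rho$-invariant building blocks. The first one is
$$Y_0:=\{-\lambda_1,-\lambda_2,-\lambda_3\}.$$
It consists of the distinguished member $-\lambda_1$ and a pair with sum $\lambda_1$. The second one is the set of sixteen weights
$$Z_0:=\{0\}\cup\{\lambda_j,\ -\lambda_j,\ 2\lambda_j\mid j=1,2,3\}\cup\{-3\lambda_i-\lambda_j\mid i\ne j\}.$$
It splits into the six pairs
$$\begin{array}{lll}
(0,\ \lambda_1),&(2\lambda_1,\ -\lambda_1),&(-\lambda_2,\ -\lambda_3),\\[2pt]
(2\lambda_2,\ -3\lambda_2-\lambda_3),&(2\lambda_3,\ -3\lambda_3-\lambda_2),&(-3\lambda_2-\lambda_1,\ -3\lambda_3-\lambda_1)
\end{array}$$
with sum $\lambda_1$, and the two pairs
$$(\lambda_2,\ -3\lambda_1-\lambda_2),\qquad(\lambda_3,\ -3\lambda_1-\lambda_3)$$
with sum $-3\lambda_1$.

For $m\ge1$, let $Y_m$ be the union of $Y_0$ and $m$ copies of $Z_0$. It is $\rho$-invariant, satisfies (W1) and contains $0$. The members $\alpha:=-3\lambda_1-\lambda_2$ and $\beta:=-3\lambda_1-\lambda_3$ of the first copy of $Z_0$ satisfy (W2). We obtain manifolds of rank one and dimension $4+16m$. For $m=1$ the metric is \eqref{E20}.

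For rank two, put $S:=\{\frac12(\lambda_i-\lambda_j)\mid i\ne j\}$. This set has six elements and is invariant under $\rho$ and under $-1$. The multiset
$$Z_1:=\{z+v\mid(z,v)\in Z_0\times S\}$$
has 96 members and is $\rho$-invariant. We pair $z+v$ with $z'-v$, where $z'$ is the partner of $z$. This pair has the same sum as $(z,z')$. Hence $Y_m\sqcup Z_1$ satisfies (W1). The member
$$\alpha=\beta:=(-3\lambda_1-\lambda_2)+\tfrac12(\lambda_2-\lambda_3)=-\tfrac52\lambda_1$$
of $Z_1$ belongs to a pair with sum $-3\lambda_1$ and satisfies (W2). We obtain manifolds of rank two and dimension $100+16m$, $m\ge1$.
\end{proof}

\begin{re}
The leaves remain dense in every finite cover, because a subgroup of finite index in $q(\Gamma)$ is again isomorphic to $\ZZ^2$. Our manifolds are torus bundles over $T^2$, so they do fibre over the circle. This cannot be avoided: by Tischler's theorem \cite{Ti}, a compact manifold with a closed one-form without zeros, such as $dt/t$, always fibres over the circle. The assertion that fails is that the fibres can be chosen to be the leaves.
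\end{re}

\subsection{Necessary conditions}

We now show that, for virtually polycyclic groups of affine isometries, the value of $k$ and the dimensions in Theorem~\ref{T1} are forced.

\begin{theo}\label{T2}
Let $X$ be an $n$-dimensional model with parameter $k$, and let $\Gamma\subset\cA(X)$ be a virtually polycyclic crystallographic group. Suppose that $\Gamma\backslash X$ has a non-compact leaf. Then $k=2$, $n\equiv4\pmod{16}$ and $n\ge20$. If $X$ has rank two, then $n\ge116$.
\end{theo}

We need two lemmas. The first one supplies integrality. It is a consequence of standard results, but we include the argument.

\begin{lm}\label{Lint}
Let $\Gamma\subset\cA(X)$ be virtually polycyclic and crystallographic. After passing to a subgroup of finite index, the following holds. The representation $\ell$ of $\Gamma$ is triangularisable over $\CC$, and each $\ell(\gamma)$ has a characteristic polynomial with integer coefficients. If $q(\Gamma)$ is not cyclic, then one of the diagonal characters of $\ell$ is trivial.
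\end{lm}

\begin{proof}
We use the following known facts.
\begin{itemize}
\item[-] If a virtually polycyclic group of affine maps acts properly discontinuously and cocompactly on $\RR^n$, then a subgroup of finite index is a lattice in a connected solvable group $G$ of affine maps that acts simply transitively on $\RR^n$ \cite[Section 1]{FG}.
\item[-] Let $\Gamma$ be a lattice in a simply-connected solvable Lie group $G$ with nilradical $N$. Then $\Gamma\cap N$ is a lattice in $N$, and $\log(\Gamma\cap N)$ generates a lattice in the Lie algebra $\fn$ of $N$ \cite[Cor.\,3.5 and Thm.\,2.12]{Ra}.
\end{itemize}
Thus we may assume that $\Gamma$ is a lattice in such a group $G$. Triangularisability follows from Lie's theorem.

We claim that $\Ad(\gamma)$, acting on the Lie algebra $\fg$ of $G$, has the same characteristic polynomial as the linear part $1\oplus\ell(\gamma)$. Let $H$ be the real Zariski closure of $G$. It preserves $\fg$ under the adjoint action. Write $H=H_u\rtimes R$, where $H_u$ is the unipotent radical and $R$ is reductive. The group $R$ fixes a point $p\in\RR^n$, and evaluation at $p$ is an $R$-equivariant isomorphism $\fg\to T_p\RR^n$. The group $H_u$ acts trivially on the composition factors of both $\fg$ and the linear representation on $\RR^n$. This proves the claim.

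Now $\Ad(\gamma)$ preserves a lattice in $\fn$ and acts trivially on $\fg/\fn$. Hence its characteristic polynomial is integral, and so is that of $\ell(\gamma)$. For $\gamma\in\Gamma\cap N$ the map $\Ad(\gamma)$ is unipotent, so $q(\gamma)=1$. Therefore $q$ factors through $\Gamma/(\Gamma\cap N)$, which is a lattice in the vector group $G/N$. If $q(\Gamma)$ is not cyclic, we get $\dim\fg/\fn\ge2$. Then the trivial character occurs at least twice in $\fg$. By the claim and the linear independence of characters, it occurs at least twice in $1\oplus\ell$.
\end{proof}

The second lemma contains the obstruction. Its proof evaluates the weights at suitable roots of unity.

\begin{lm}\label{Lar}
Let a finite group $\cG$ act linearly on a $\QQ$-vector space $\cX$. Let $\lambda\in\cX$ satisfy $\sum_{\sigma\in\cG}\sigma\lambda=0$, and suppose that the orbit $\cG\lambda$ spans a subspace $E$ of dimension at least two. Let $k>1$ be rational, and let $Y$ be a finite $\cG$-invariant multiset in $\cX$ such that
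\begin{equation}\label{Esym}
Y=\{-\lambda\}\sqcup Y_+\sqcup Y_-,\qquad Y_\pm=(\pm k-1)\lambda-Y_\pm .
\end{equation}
Then the following holds.
\begin{enumerate}
\item We have $k=2$. Some element of $\cG$ cyclically permutes three vectors $\lambda_1=\lambda,\lambda_2,\lambda_3$ that span $E$ and have sum zero.
\item Put $\Lambda:=\ZZ\lambda_1+\ZZ\lambda_2$, and let $Z$ arise from $Y$ by removing one copy of each $-\lambda_j$. Then, within any coset of $\Lambda$, the sixteen cosets of $4\Lambda$ all contain the same number of members of $Z$.
\end{enumerate}
\end{lm}

\begin{proof}
Write $k=a/b$ with coprime integers $a>b\ge1$. For a homomorphism $\theta:\cX\to S^1\subset\CC^\times$ put $\hat Y(\theta):=\sum_{w\in Y}\theta(w)$. Since $S^1$ is divisible, the values of $\theta$ on linearly independent vectors can be prescribed arbitrarily.

For $\mu\in\cG\lambda$ put $\omega(\mu):=\theta(\mu/b)$. Suppose that $\omega=\omega(\mu)$ satisfies $\eta:=\omega^a=\pm1$. Then $\theta((k-1)\mu)=\theta((-k-1)\mu)=\omega^{a-b}$. Since $Y$ is $\cG$-invariant, it has a decomposition \eqref{Esym} with $\mu$ in place of $\lambda$. Summing $\theta$ over its last two parts gives
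\begin{equation}\label{E1}
\hat Y(\theta)-\theta(-\mu)=\omega^{a-b}\,\overline{\big(\hat Y(\theta)-\theta(-\mu)\big)} .
\end{equation}
As $\theta(-\mu)=\omega^{-b}$, this is equivalent to
\begin{equation}\label{E2}
\hat Y(\theta)+\eta=\omega^{a-b}\,\overline{\big(\hat Y(\theta)+\eta\big)} .
\end{equation}
We deduce the following statement.
\begin{itemize}
\item[$(*)$] Let $\mu_1,\mu_2,\mu_3\in\cG\lambda$ and $\omega_j:=\omega(\mu_j)$. If $\omega_1^a=\omega_2^a=-1$, $\omega_1\ne\omega_2$ and $\omega_3^a=1$, then $\omega_3=1$.
\end{itemize}
Indeed, $a$ and $a-b$ are coprime, so $\omega_1^{a-b}\ne\omega_2^{a-b}$. Thus \eqref{E2} for $\mu_1$ and $\mu_2$ gives $\hat Y(\theta)=1$. Now \eqref{E2} for $\mu_3$ reads $2=2\,\omega_3^{a-b}$, hence $\omega_3=1$.

Put $\varepsilon:=e^{i\pi/a}$. Then $\varepsilon^a=-1$, and $\varepsilon^2\ne1$ because $a\ge2$. If $\dim E\ge3$, we choose linearly independent $\mu_1,\mu_2,\mu_3\in\cG\lambda$ and prescribe $(\omega_1,\omega_2,\omega_3)=(\varepsilon,\varepsilon^{-1},\varepsilon^2)$. This contradicts $(*)$, so $\dim E=2$. If $-\lambda\in\cG\lambda$, we take $\mu_1=\lambda$, $\mu_2=-\lambda$ and some $\mu_3$ independent of $\lambda$. The same three values can be prescribed, and we get the same contradiction.

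Hence the image of $\cG$ in ${\rm GL}(E)\cong{\rm GL}(2,\QQ)$ does not contain $-1$. Its subgroup of elements of determinant one is cyclic of order $1,2,3,4$ or $6$, and therefore has order $1$ or $3$. In the first case the image is trivial or generated by a reflection, so it fixes a non-zero vector. This is impossible, since averaging over $\cG$ annihilates $\lambda$ and thus $E$. So some $\sigma\in\cG$ acts on $E$ with order three. The vectors $\lambda_j:=\sigma^{j-1}\lambda$, $j=1,2,3$, are pairwise independent and have sum zero. Prescribe $\omega(\lambda_1)=\varepsilon$ and $\omega(\lambda_2)=\varepsilon^3$. Then $\omega(\lambda_3)=\varepsilon^{-4}$, and $(*)$ gives $\varepsilon^4=1$. Thus $a=2$ and $b=1$, which proves the first assertion.

The vectors $-\lambda_j$ are distinct and occur in $Y$, so $Z$ is defined. Let $\theta$ be trivial on $4\Lambda$, and put $\omega_j:=\theta(\lambda_j)$. Then $\omega_j^2=\pm1$, so \eqref{E1} holds for $\mu=\lambda_j$ with the factor $\omega_j$. Since $-\lambda_2-\lambda_3=\lambda_1$, we also have
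$$\theta(-\lambda_2)+\theta(-\lambda_3)=\omega_1\,\overline{\big(\theta(-\lambda_2)+\theta(-\lambda_3)\big)},$$
and likewise after a cyclic permutation of the indices. Subtracting this from \eqref{E1}, we obtain
$$\hat Z(\theta)=\omega_j\,\overline{\hat Z(\theta)},\qquad j=1,2,3 .$$
If $\hat Z(\theta)\ne0$, then the three numbers $\omega_j$ are equal. Their product is $1$ and their fourth powers are $1$, so they all equal $1$. Consequently,
$$\theta(v)\,\hat Z(\theta)=\hat Z(\theta)$$
for all $v\in\Lambda$ and all characters $\theta$ of $\cX/4\Lambda$. A finite multiset in an abelian group is determined by its Fourier transform. Hence the image of $Z$ in $\cX/4\Lambda$ is invariant under translation by $\Lambda/4\Lambda$. This is the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Lemma~\ref{Lleaf}, $q(\Gamma)$ is not cyclic. Since $q(\Gamma)$ is finitely generated and torsion-free, this remains true for subgroups of finite index. So we may assume that the conclusions of Lemma~\ref{Lint} hold for $\Gamma$. In particular, the eigenvalues of every $\ell(\gamma)$ are algebraic units, and $\det\ell(\gamma)=\pm1$.

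Put $m_\pm:=\dim V_\pm$. Taking determinants in \eqref{Elin} gives $-2+(k-1)m_+-(k+1)m_-=0$, that is,
$$k\,(m_+-m_-)=n .$$
Since $m_+-m_-\le n-2$, the number $k$ is rational and greater than $1$.

The group $\Gamma$ is finitely generated. Hence the $n-1$ diagonal characters of $\ell$ take their values in a finite Galois extension $K\subset\CC$ of $\QQ$. Let $\cG$ be its Galois group. The sum of these characters is integer-valued. By linear independence of characters, $\cG$ permutes them and preserves their multiplicities. We put $\cX:=\Hom(\Gamma,K^\times)\otimes\QQ$, written additively. Let $Y$ be the multiset of the classes of the diagonal characters in $\cX$, and let $\lambda$ be the class of $q$. Then $Y$ is $\cG$-invariant, and $0\in Y$ by Lemma~\ref{Lint}.

We check the hypotheses of Lemma~\ref{Lar}. The representations $\gamma\mapsto C|_{V_\pm}$ are orthogonal, hence self-dual. So their multisets of diagonal characters are invariant under inversion. Together with \eqref{Elin} this gives \eqref{Esym}, where $Y_\pm$ comes from $V_\pm$. The values of $q$ are units and have norm $\pm1$, so $\sum_\sigma\sigma\lambda=0$. Assume that $\cG\lambda$ spans only a line. Then $\sigma\lambda=\pm\lambda$ for all $\sigma$, so every Galois conjugate of $q(\gamma)$ has modulus $q(\gamma)^{\pm1}$. But $\mathcal O_K$ has only finitely many elements whose conjugates all lie below a given bound. Thus $q(\Gamma)$ would be discrete and hence cyclic, a contradiction.

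Lemma~\ref{Lar} now gives $k=2$. It also shows that the number of members of $Z$ in each coset of $\Lambda$ is divisible by 16. In particular, 16 divides $|Z|=n-4$. Since $0\in Z$, the coset $\Lambda$ itself contains at least 16 members of $Z$. Hence $n\ge20$.

Finally, let $X$ have rank two. Then $A=\pm\la\cdot,e\ra e$ for some $e\ne0$. By condition (iii) in Subsection~\ref{Smod}, $A|_{V_+}=0$, so $e\in V_-$. The equation $CAC^{-1}=q^2A$ gives $Ce=\pm qe$, and thus $\ell e=\pm q^{-1/2}e$. Therefore $-\lambda_1/2\in Z$. By Lemma~\ref{Lar}, all sixteen cosets of $4\Lambda$ in $\lambda_1/2+\Lambda$ contain the same number $m\ge1$ of members of $Z$. Consider the coset
$$P:=\tfrac12\lambda_1+2\lambda_2+4\Lambda .$$
It is preserved by the involutions $w\mapsto\lambda_1-w$ and $w\mapsto-3\lambda_1-w$, and it contains neither of their fixed points $\lambda_1/2$ and $-3\lambda_1/2$. By \eqref{Esym}, both $Y_+$ and $Y_-$ have an even number of members in $P$. As $P$ contains no $-\lambda_j$, the number $m$ is even. So $\lambda_1/2+\Lambda$ contains at least 32 members of $Z$. By the first assertion of Lemma~\ref{Lar}, the same holds for $\lambda_2/2+\Lambda$ and $\lambda_3/2+\Lambda$. These three cosets and $\Lambda$ are pairwise different. We conclude that $n=|Z|+4\ge3\cdot32+16+4=116$.
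\end{proof}

Combining Theorems~\ref{T1} and~\ref{T2} with Lemma~\ref{Lleaf}, we obtain a necessary and sufficient condition.

\begin{co}
Let $n\ge4$ and $k>0$, $k\ne1$. Some $n$-dimensional model of rank one with parameter $k$ has a virtually polycyclic crystallographic group of affine isometries whose quotient has dense leaves if and only if
$$k=2\quad\text{and}\quad n\in\{20,36,52,\dots\}.$$
For rank two the condition is $k=2$ and $n\in\{116,132,148,\dots\}$. For all other values of $k$ and $n$, every such quotient is a bundle over the circle whose fibres are the leaves.
\end{co}

\begin{re}
Theorem~\ref{T2} concerns only virtually polycyclic subgroups of $\cA(X)$, and $\cA(X)$ is a proper subgroup of the isometry group of $X$. We do not know whether compact ECS manifolds outside this class can have dense leaves for other values of $k$ or $n$. The negative answer to the question of Derdzinski and Terek, given by Theorem~\ref{T1}, does not depend on this.
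\end{re}

\begin{thebibliography}{DT6}
\bibitem[DR1]{DR1} A. Derdzinski, W. Roter, \emph{The local structure of conformally symmetric manifolds}. Bull. Belg. Math. Soc. Simon Stevin 16 (2009), 117--128.
\bibitem[DR2]{DR2} A. Derdzinski, W. Roter, \emph{Compact pseudo-Riemannian manifolds with parallel Weyl tensor}. Ann. Global Anal. Geom. 37 (2010), 73--90.
\bibitem[DT1]{DT1} A. Derdzinski, I. Terek, \emph{The topology of compact rank-one ECS manifolds}. Proc. Edinb. Math. Soc. (2) 66 (2023), 789--809.
\bibitem[DT2]{DT2} A. Derdzinski, I. Terek, \emph{New examples of compact Weyl-parallel manifolds}. Monatsh. Math. 203 (2024), 859--871.
\bibitem[DT3]{DT3} A. Derdzinski, I. Terek, \emph{Compact locally homogeneous manifolds with parallel Weyl tensor}. Adv. Geom. 24 (2024), 493--503.
\bibitem[DT4]{DT4} A. Derdzinski, I. Terek, \emph{The metric structure of compact rank-one ECS manifolds}. arXiv:2304.10388.
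\bibitem[DT5]{DT5} A. Derdzinski, I. Terek, \emph{Corrections of minor misstatements in several papers on ECS manifolds}. arXiv:2404.09766.
\bibitem[DT6]{DT6} A. Derdzinski, I. Terek, \emph{Ricci-recurrent ECS manifolds}. arXiv:2612.11391.
\bibitem[FG]{FG} D. Fried, W. M. Goldman, \emph{Three-dimensional affine crystallographic groups}. Adv. Math. 47 (1983), 1--49.
\bibitem[K]{K} I. Kath, \emph{Existence of cocompact lattices in Lie groups with a bi-invariant metric of index 2}. arXiv:1802.06539.
\bibitem[KO]{KO} I. Kath, M. Olbrich, \emph{Compact quotients of Cahen-Wallach spaces}. Mem. Amer. Math. Soc. 262 (2019); arXiv:1501.01474.
\bibitem[Ra]{Ra} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}. Springer, 1972.
\bibitem[Ro]{Ro} W. Roter, \emph{On conformally symmetric Ricci-recurrent spaces}. Colloq. Math. 31 (1974), 87--96.
\bibitem[T]{T} I. Terek, \emph{Compact plane waves with parallel Weyl curvature}. In: Progress in Lorentzian Geometry, Springer Proc. Math. Stat. 512 (2025), 383--405; arXiv:2407.07261.
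\bibitem[Ti]{Ti} D. Tischler, \emph{On fibering certain foliated manifolds over $S^1$}. Topology 9 (1970), 153--154.
\end{thebibliography}
\end{document}
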